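# Voronoi cells in random split trees: a short proof by first moments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Drewitz, Heydenreich and Mailler studied the sizes of the Voronoi cells of $k$ uniform vertices in a random split tree with i.i.d. edge lengths, and the territories of $k$ epidemics with different speeds. We give a short proof of both of their limit theorems, under the same hypotheses. Three first-moment bounds reduce the problem to one centred random walk per source, and no earlier result on split trees is used. We also correct three formulas in the preprint version of these theorems.

## 1. Model and results

Fix $m\in\{2,3,\dots,\infty\}$, a random probability vector $Y=(Y_j)_{j=1}^m$ and a random variable $L>0$. In the infinite rooted $m$-ary tree, give each vertex $v$ a copy $Y(v)$ of $Y$ and each edge a length distributed as $L$, all independently. We call these data the *environment*. The lengths define a distance $d$. The split vectors define masses
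$$p(\varnothing)=1,\qquad p(vj)=p(v)Y_j(v),$$
which sum to $1$ in each generation.

The *split tree* starts from $\tau_1=\{\varnothing\}$. We obtain $\tau_{n+1}$ by adding one vertex $v\notin\tau_n$ whose parent is in $\tau_n$, chosen with probability $p(v)$. Examples include binary search trees, random recursive trees and preferential attachment trees [3, 7].

Let $\bar Y=Y_J$, where $\mathbb P(J=j\mid Y)=Y_j$. The hypotheses are those of [4].

* **(A1)** $\mu:=\mathbb E\log(1/\bar Y)>0$ and $\sigma^2:=\operatorname{Var}(\log\bar Y)<\infty$.
* **(A2)** Either $\operatorname{Var}L<\infty$, or $\mathbb P(L\ge x)=x^{-\alpha}\ell(x)$ with $1<\alpha<2$ and $\ell$ slowly varying.

Put $\theta=\mu/\mathbb EL$. Define a scale $a_n$ and a Lévy process $\Lambda$ as follows.

* If $\operatorname{Var}L<\infty$, let $a_n=\sqrt{\log n}$ and $\Lambda(1)\sim\mathcal N(0,\gamma^2)$, where $\gamma^2=(\sigma^2+\theta^2\operatorname{Var}L)/\mu$. We allow $\gamma=0$.
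* Otherwise, choose $a(t)$ with $t\,\mathbb P(L\ge a(t))\to1$. This function is regularly varying with index $1/\alpha$. By the stable limit theorem [5, §XVII.5], independent copies of $L$ satisfy $(L_1+\dots+L_q-q\,\mathbb EL)/a(q)\Rightarrow\Upsilon$, where $\Upsilon$ is centred and $\alpha$-stable. Let $a_n=a(\log n)$, and let $\Lambda(1)$ have the law of $\theta\mu^{-1/\alpha}\Upsilon$.

In both cases $\sqrt{\log n}=O(a_n)$ and $a_n=o(\log n)$.

Fix $k\ge2$. Let $\Lambda_1,\dots,\Lambda_k$ be independent copies of $\Lambda$. Let $U_1,\dots,U_k$ be independent uniform vertices of $\tau_n$, called the *sources*. Assign each vertex of $\tau_n$ to a nearest source, breaking ties arbitrarily. Let $V_i$ be the number of vertices assigned to $U_i$.

**Theorem 1 (Voronoi cells).** *Under (A1) and (A2), as $n\to\infty$,*
$$\Big(\frac{\log(V_i/n)}{a_n}\Big)_{i\le k}\Rightarrow\frac12\Big(\min_{l\le k}\Lambda_l(1)-\Lambda_i(1)\Big)_{i\le k}.$$

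Sorting is continuous, so the ranked sizes $V_{(1)}\ge\dots\ge V_{(k)}$ satisfy
$$\frac1{a_n}\big(\log(V_{(i)}/n)\big)_{i=2}^k\Rightarrow\frac{\mathfrak v}{2\,\mathbb EL}\big(\Psi_{(1)}-\Psi_{(i)}\big)_{i=2}^k.\tag{1}$$
This is the form used in [4]. Here $\Psi_{(1)}\le\dots\le\Psi_{(k)}$ are the order statistics of $k$ independent copies of a variable $\Psi$.

* In the finite-variance case, $\mathfrak v=\mu^{-1/2}$ and $\Psi\sim\mathcal N\big(0,\mu^2\operatorname{Var}L+\sigma^2(\mathbb EL)^2\big)$.
* In the heavy-tailed case, $\mathfrak v=\mu^{1-1/\alpha}$ and $\Psi=\Upsilon$.

Unless $\Psi\equiv0$, its law has no atoms, so (1) gives $V_{(1)}/n\to1$ in probability.

Now give the sources speeds $s_1,\dots,s_k>0$, normalised so that $\max_is_i=1$. Epidemic $i$ infects $U_i$ at time $0$. If it infects $v$ at time $t$, it infects each neighbour $v'$ at time $t+d(v,v')/s_i$, unless $v'$ is already infected. Ties are broken arbitrarily. Let $W_i$ be the number of vertices that epidemic $i$ eventually infects. Call $i$ *fast* if $s_i=1$ and *slow* otherwise, and put
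$$x_i=\frac{1-s_i}{1+s_i}\in[0,1).$$

**Theorem 2 (different speeds).** *Under (A1) and (A2), jointly for $i\le k$,*
$$\frac{\log(W_i/n)+x_i\log n}{a_n}\Rightarrow\Lambda_i(x_i)-\frac{1+x_i}2\,\Lambda_i(1)+\frac{1-x_i}2\min_{l\text{ fast}}\Lambda_l(1).$$

In particular, $\log(W_i/n)/\log n\to-x_i$ in probability. A faster epidemic therefore has a larger territory with probability tending to one. The limit for the ranked sizes is obtained by sorting within each group of equal speeds. If exactly $j$ epidemics are fast, the $j$ largest territories satisfy (1) with $j$ in place of $k$.

## 2. Previous work and what is new

For uniform random trees, the vector of cell proportions is asymptotically uniform on the simplex [1]. The contrasting behaviour of split trees was found by Drewitz, Heydenreich and Mailler [4]. Theorems 1 and 2 are their Theorems 1.7 and 1.8, with three corrections explained in Section 5. Theirs is the only earlier proof I know of.

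All numbering and comparisons refer to the March 2021 arXiv version of [4]. I have not checked the body of the journal version, which may already contain some of the corrections.

The proof in [4] starts from Devroye's central limit theorem for insertion depths [3]. It then establishes:

* a joint limit law for common ancestors and subtree sizes;
* separate Gaussian and stable limit laws for weighted depths;
* a uniform law of large numbers for fringe subtrees, using Chernoff bounds and the law of the iterated logarithm;
* for different speeds, a further limit theorem for fringe subtrees.

The main contribution here is a simpler proof. One estimate, Lemma 4, controls both the depth of a source and the sizes of all subtrees containing it. Its proof uses two counting bounds and Markov's inequality. A deterministic comparison then places each cell between two such subtrees. The Gaussian, stable and degenerate cases are treated together, as are finite and infinite $m$.

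The argument also gives the joint limit in Theorem 2 and a version conditional on the weighted tree (Corollary 7). Neither is in the preprint.

Several ingredients are borrowed. The construction by infinite rays, and the fact that two rays separate after a geometric time, appear in Janson [7, proof of Theorem 5.1]. Comparing subtree sizes with products of split coordinates is the basic idea of Devroye [3] and Holmgren [6]. Bound (a) in Lemma 4 is the counting argument behind the competitive optimality of the Shannon code [2, Chapter 5].

Besides the strong law and the one-dimensional Gaussian and stable limit theorems, we use one classical fact.

**Donsker–Skorokhod theorem** [8, Theorem 16.14]. *Let $(R_h)$ be a random walk with i.i.d. steps, $\Lambda$ a Lévy process, and $b_n\to\infty$ integers. If $R_{b_n}/a_n\Rightarrow\Lambda(1)$, then $(R_{\lfloor tb_n\rfloor}/a_n)_{t\ge0}\Rightarrow\Lambda$ in the Skorokhod $J_1$ topology.*

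## 3. Proof of Theorem 1

Multiply all edge lengths by $\theta$. This changes neither cells nor territories, and makes the mean edge length $\mu$. Write $|v|=d(\varnothing,v)$, and $u\wedge v$ for the last common ancestor. A vertex counts as its own ancestor and descendant. Put
$$\lambda=\log n,\qquad b=\lceil\lambda/\mu\rceil.$$
We write "whp" for "with probability tending to one".

### 3.1 Rays and random walks

Given the environment, sample an infinite sequence of independent *rays*. Each starts at the root and moves from $v$ to $vj$ with probability $Y_j(v)$, so it visits $v$ with probability $p(v)$.

Take the first $n$ rays in an independent uniformly random order, and let each occupy its first unoccupied vertex. The occupied vertices form a split tree $\tau_n$. Let $U_i$ be the vertex occupied by ray $i$.

By exchangeability, the ordering is independent of the environment and the reordered sequence of rays. Hence, given the environment and $\tau_n$, the vertices $U_1,\dots,U_k$ are a uniform sample without replacement. This differs from independent sampling by at most $k^2/n$ in total variation, so we may use these vertices as the sources.

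Let $v^i_h$ be the vertex of ray $i$ in generation $h$, and set
$$S^i_h=-\log p(v^i_h),\qquad T^i_h=|v^i_h|,\qquad R^i_h=T^i_h-S^i_h.$$
These sequences do not depend on $n$. For each $i$, the sequences $S^i$ and $T^i$ are independent nondecreasing random walks, with steps distributed as $\log(1/\bar Y)$ and $\theta L$. Both steps have mean $\mu$, so $R^i$ is centred. We abbreviate $R^i(t)=R^i_{\lfloor tb\rfloor}$.

By the strong law, for every $t\ge0$,
$$S^i_{\lfloor tb\rfloor}/\lambda\to t\quad\text{and}\quad T^i_{\lfloor tb\rfloor}/\lambda\to t\qquad\text{almost surely.}\tag{2}$$
Since $S^i_1$ has a finite second moment, $b\,\mathbb P(S^i_1>\eta\sqrt\lambda)\to0$ for every $\eta>0$. A union bound gives
$$\delta:=\max_{i\le k}\ \max_{1\le h\le2b}\,(S^i_h-S^i_{h-1})=o_{\mathbb P}(\sqrt\lambda).\tag{3}$$

**Lemma 3.**

1. *There is an almost surely finite $B$, not depending on $n$, such that $|U_i\wedge U_l|<B$ for all distinct $i,l\le k$.*
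2. *The processes $R^i(\cdot)/a_n$, $i\le k$, converge jointly in distribution to $\Lambda_1,\dots,\Lambda_k$.*
3. *If random integers $h_n\ge0$ satisfy $h_n/b\to t$ in probability, with $t$ constant, then $R^i_{h_n}=R^i(t)+o_{\mathbb P}(a_n)$.*

*Proof.* Reveal the environment and the first $k$ rays one generation at a time. Two rays at the same vertex stay together for one more step with probability $\mathbb E\sum_jY_j^2=\mathbb E\bar Y$. This is less than $1$ because $\mu>0$. So the first generation $K$ in which the $k$ rays are at distinct vertices is almost surely finite. Part 1 holds with $B=\max_{i\le k}T^i_K$.

From generation $K$ on, the rays use distinct split vectors and edges. Replace the first $K$ steps of each $R^i$ by fresh independent steps with the same law. Since $K$ is a stopping time, this produces $k$ independent random walks. They differ from the $R^i$ by almost surely finite amounts, uniformly in $h$.

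The definitions of $a_n$ and $\Lambda$ give $R^i_b/a_n\Rightarrow\Lambda(1)$. In the heavy-tailed case this uses $S^i_b-\mu b=O_{\mathbb P}(\sqrt\lambda)=o_{\mathbb P}(a_n)$. The Donsker–Skorokhod theorem now gives part 2.

The map $(f,u)\mapsto f(u)-f(t)$ is continuous at $(f,t)$ whenever $f$ is continuous at $t$. A Lévy process is almost surely continuous at each fixed time. Applying this map to $(R^i(\cdot)/a_n,\,h_n/b)$ gives part 3. ∎

### 3.2 Three first-moment bounds

In this subsection we fix a source and drop its index. Let $D$ be its generation, so that $U=v_D$. Let $N(v)$ be the number of descendants of $v$ in $\tau_n$. Put $N_h=N(v_h)$ and $p_h=p(v_h)=e^{-S_h}$.

**Lemma 4.** *We have $D/b\to1$ in probability, and*
$$S_D=\lambda+o_{\mathbb P}(\sqrt\lambda),\qquad\max_{h\le D}\big|\log(N_h/n)+S_h\big|=o_{\mathbb P}(\sqrt\lambda).$$

*Proof.* Let $\varepsilon=\lambda^{-2}$. For each fixed $h$, each of the following events has probability at most $\varepsilon$.

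**(a)** $h\le D$ and $N_h<\varepsilon np_h$.

On this event, $U$ descends from a vertex $v$ of generation $h$ with $N(v)<\varepsilon np(v)$. The masses in that generation sum to $1$, so at most $\varepsilon n$ vertices of $\tau_n$ have such an ancestor. The bound follows because $U$ is uniform given the environment and $\tau_n$.

**(b)** $h=D$ and $np_h>1/\varepsilon$.

At most $\varepsilon n$ vertices of generation $h$ have mass above $1/(\varepsilon n)$, and again $U$ is uniform.

**(c)** $N_h>1+np_h/\varepsilon$.

Every occupied descendant of $v_h$ is occupied by a ray through $v_h$. Given the environment and our ray, the expected number of the other $n-1$ rays through $v_h$ is $(n-1)p_h$. Markov's inequality gives the bound.

Since $3(2b+1)\varepsilon\to0$, whp none of these events occurs for any $h\le2b$. Whp we also have $D\ge1$ and, by (2), $np_{2b}<\varepsilon$. We work on the intersection of these events.

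For $h<D$ we have $N_h\ge2$. If also $h\le2b$, the failure of (c) forces $np_h\ge\varepsilon$. Thus $D\le2b$ and $np_{D-1}\ge\varepsilon$. By (3) and the failure of (b),
$$\varepsilon e^{-\delta}\le np_D\le1/\varepsilon.$$
For $h\le D$ it follows that $1\le np_he^\delta/\varepsilon$. The failure of (a) and (c) therefore gives
$$\varepsilon\le\frac{N_h}{np_h}\le\frac{2e^\delta}{\varepsilon}.$$
Take logarithms in the last two displays. Since $\delta+\log(2/\varepsilon)=o_{\mathbb P}(\sqrt\lambda)$, both estimates follow. Finally, $S_D/\lambda\to1$ in probability, so (2) and the monotonicity of $S$ give $D/b\to1$. ∎

We now express this in terms of distance. For $r\ge0$ let
$$A(r)=\{z\in\tau_n:|z\wedge U|\ge r\}.$$
If $r\le|U|$, this is the subtree of $\tau_n$ rooted at the first $v_h$ with $|v_h|\ge r$. Otherwise it is empty.

**Lemma 5.** *We have*
$$|U|=\lambda+R(1)+o_{\mathbb P}(a_n).\tag{4}$$
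*If $r=r_n\ge0$ are any random variables such that $r/\lambda$ tends in probability to a constant $x\in[0,1)$, then*
$$\log\big(\#A(r)/n\big)=-r+R(x)+o_{\mathbb P}(a_n).\tag{5}$$

*Proof.* Since $|U|=S_D+R_D$, equation (4) follows from Lemma 4 and Lemma 3(3).

For (5), let $h$ be the first index with $T_h\ge r$, and let $h'=\max(h-1,0)$. By (2) and the monotonicity of $T$, both $h/b$ and $h'/b$ tend to $x$ in probability. Hence whp $h\le D\le2b$, and then $\#A(r)=N_h$. From $T_{h'}\le r\le T_h$ and $S_h\le S_{h'}+\delta$ we get
$$r-R_h\le S_h\le r-R_{h'}+\delta.$$
By Lemma 3(3), both bounds equal $r-R(x)+o_{\mathbb P}(a_n)$. Lemma 4 now gives (5). ∎

### 3.3 Each cell lies between two subtrees

Restore the indices, and put
$$H_i=|U_i|,\qquad H=\min_lH_l,\qquad r_i=(H_i-H)/2.$$
We claim that the cell $\mathrm{Vor}_i$ of $U_i$ satisfies
$$A_i(r_i+B)\subseteq\mathrm{Vor}_i\subseteq A_i(r_i).\tag{6}$$
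For every vertex $z$,
$$d(z,U_i)-d(z,U_l)=H_i-H_l-2|z\wedge U_i|+2|z\wedge U_l|.$$
If $|z\wedge U_i|<r_i$, this is positive for any $l$ with $H_l=H$, so $z\notin\mathrm{Vor}_i$.

If $|z\wedge U_i|\ge r_i+B$, then $z\wedge U_l=U_i\wedge U_l$ for every $l\ne i$. The difference is then less than $2r_i-2(r_i+B)+2B=0$, so $z\in\mathrm{Vor}_i$. This proves (6).

By (4),
$$r_i=\tfrac12\Big(R^i(1)-\min_lR^l(1)\Big)+o_{\mathbb P}(a_n).$$
In particular $r_i=O_{\mathbb P}(a_n)=o_{\mathbb P}(\lambda)$. Apply (5) with $x=0$ to both ends of (6). Since $R^i(0)=0$ and $B=o_{\mathbb P}(a_n)$,
$$\log(V_i/n)=\tfrac12\Big(\min_lR^l(1)-R^i(1)\Big)+o_{\mathbb P}(a_n).$$
Lemma 3(2) completes the proof of Theorem 1. ∎

## 4. Proof of Theorem 2

Only the deterministic step changes. Now let
$$H=\min_{l\text{ fast}}H_l,\qquad r_i=\frac{H_i-s_iH}{1+s_i},$$
and choose a fast $w$ with $H_w=H$. The definition of $r_i$ is equivalent to
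$$(H_i-r_i)/s_i=H+r_i.\tag{7}$$
We have $r_i\le H_i$ for all $i$, and $r_i\ge0$ for fast $i$.

**Lemma 6.** *If $r_l\ge B$ for every slow $l$, then the territory of each epidemic $i$ contains $A_i(r_i+B)$ and is contained in $A_i(r_i)$.*

*Proof.* If epidemic $i$ infects $z$, it has infected the whole path from $U_i$ to $z$, and it reaches $z$ at time $d(U_i,z)/s_i$.

*Upper inclusion.* Each epidemic $i$ starts in $A_i(r_i)$. Suppose that some epidemic leaves its set. Let $t$ be the first time this happens, and let $i$ be an epidemic leaving at that time. It infects the parent $z$ of the top vertex of $A_i(r_i)$. Since $|z|<r_i$, equation (7) gives
$$t=(H_i-|z|)/s_i>H+|z|\ge d(U_w,z).$$

Every vertex $y$ on the path from $U_w$ to $z$ is an ancestor of $U_w$ or of $z$. So for every slow $l$, either $|y\wedge U_l|<B\le r_l$, or else $l=i$ and $|y\wedge U_l|\le|z|<r_l$. Thus the path avoids $A_l(r_l)$, and no slow epidemic touches it before time $t$.

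By induction along the path, each such $y$ is infected by a fast epidemic no later than time $d(U_w,y)<t$. For $y=z$ this is a contradiction.

*Lower inclusion.* Assume that $A_i(r_i+B)$ is nonempty, and let $v$ be its top vertex. For $l\ne i$ we have $|v\wedge U_l|<B\le|v|$. So every other epidemic starts outside this subtree and can enter it only through $v$.

A slow epidemic $l\ne i$ never infects $v$, by the upper inclusion. A fast epidemic $l\ne i$ needs time
$$d(U_l,v)>H+|v|-2B\ge H+r_i-B.$$
By (7) and $s_i\le1$, epidemic $i$ needs only
$$(H_i-|v|)/s_i\le(H_i-r_i-B)/s_i\le H+r_i-B.$$
Hence epidemic $i$ reaches $v$ first and infects the whole subtree. ∎

We have $r_i=\frac{1+x_i}2H_i-\frac{1-x_i}2H$, so (4) gives
$$r_i=x_i\lambda+\frac{1+x_i}2R^i(1)-\frac{1-x_i}2\min_{l\text{ fast}}R^l(1)+o_{\mathbb P}(a_n).$$
Thus $r_i/\lambda\to x_i$ in probability, and the hypothesis of Lemma 6 holds whp. Apply (5) with $x=x_i$ to both inclusions:
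$$\log(W_i/n)+x_i\lambda=R^i(x_i)-\frac{1+x_i}2R^i(1)+\frac{1-x_i}2\min_{l\text{ fast}}R^l(1)+o_{\mathbb P}(a_n).\tag{8}$$
Lemma 3(2) completes the proof of Theorem 2. ∎

Remark 1.10 of [4] notes that the methods there give no version conditional on the edge lengths. Such a version, in probability, follows directly from our expansions.

**Corollary 7.** *Fix a deterministic tie-breaking rule. In Theorems 1 and 2, the conditional law of the left-hand side given $\tau_n$ and its edge lengths converges weakly, in probability, to the stated limit.*

*Proof.* Use $2k$ independent sources in two groups of $k$, giving two conditionally i.i.d. vectors $Z_n$ and $Z_n'$. Expansion (8), or its analogue in §3.3, holds for each group. By Lemma 3 for $2k$ rays, $(Z_n,Z_n')$ converges to two independent copies of the limit $Z$.

For bounded continuous $f$, the conditional expectation of $f(Z_n)$ therefore has mean tending to $\mathbb Ef(Z)$. Its second moment is $\mathbb E[f(Z_n)f(Z_n')]$, which tends to $(\mathbb Ef(Z))^2$. So it converges to $\mathbb Ef(Z)$ in probability. ∎

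## 5. Differences from the statements in the preprint

The hypotheses above are those of [4]. The conclusions differ from its March 2021 version in three places.

1. **The Gaussian variance.** The preprint gives $\Psi$ the variance $\operatorname{Var}L+\sigma^2(\mathbb EL)^2$. The first term needs a factor $\mu^2$. In the last display of the proof of its Lemma 2.3, the factor $\sqrt{D/((\log n)/\mu^3)}$ tends to $\mu$ but is replaced by $1$. The two variances agree for the graph distance and when $\mu=1$.

2. **The stable scale.** The preprint uses $(\log n)^{1/\alpha}$ in place of $a_n$. This is correct when $\ell$ has a finite positive limit, with a constant absorbed into $\Psi$. In general the slowly varying factor is needed. For example, if $\ell(x)\to\infty$, then (1) shows that the sequence normalised by $(\log n)^{1/\alpha}$ is not tight.

3. **The fluctuations of slow epidemics.** The printed Gaussian variance $\sigma^2\mathbb EL/\mu^2+\operatorname{Var}L$ changes when all lengths are multiplied by a constant, although the territories do not. Moreover, Lemma 3.1 there centres at the deterministic approximation to the meeting depth $r_i$. This drops fluctuations of order $a_n$, namely the last two terms in Theorem 2. With finite variance and a single fast epidemic, the correct limit for a slow epidemic $i$ is $\mathcal N\big(0,\gamma^2(1-x_i^2)/2\big)$. The first-order exponent $-x_i$ is as printed.

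Our territories are those of the infection process that [4] describes in words and uses in its proof. The inequalities displayed in its Definition 1.6 do not define a partition, even for equal speeds.

## References

1. L. Addario-Berry, O. Angel, G. Chapuy, É. Fusy and C. Goldschmidt, Voronoi tessellations in the CRT and continuum random maps of finite excess, *Proc. SODA 2018*, 933–946.
2. T. M. Cover and J. A. Thomas, *Elements of Information Theory*, 2nd ed., Wiley, 2006.
3. L. Devroye, Universal limit laws for depths in random trees, *SIAM J. Comput.* 28 (1998), 409–432.
4. A. Drewitz, M. Heydenreich and C. Mailler, Voronoi cells in random split trees, arXiv:2103.09784 (March 2021); journal version, *Ann. H. Lebesgue* 7 (2024), 123–159.
5. W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed., Wiley, 1971.
6. C. Holmgren, Novel characteristics of split trees by use of renewal theory, *Electron. J. Probab.* 17 (2012); arXiv:1005.4594.
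7. S. Janson, Random recursive trees and preferential attachment trees are random split trees, *Combin. Probab. Comput.* 28 (2019), 81–99.
8. O. Kallenberg, *Foundations of Modern Probability*, 2nd ed., Springer, 2002.
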